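\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\Af}{{\mathscr A}}
\newcommand{\Mc}{{\mathcal M}}
\newcommand{\Mb}{{\boldsymbol M}}
\newcommand{\Ib}{{\boldsymbol I}}
\newcommand{\Pb}{{\boldsymbol P}}
\newcommand{\Fb}{{\boldsymbol F}}
\newcommand{\Wb}{{\boldsymbol W}}
\newcommand{\FLoc}{{\sf FLoc}}
\newcommand{\Alg}{{\sf Alg}}
\newcommand{\kin}{{\rm kin}}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of the spin-statistics connection]{A short proof of the spin-statistics connection in curved spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fewster's spin-statistics theorem concerns locally covariant quantum field theories on framed spacetimes. It states that a gauge transformation which grades statistics in Minkowski space does so in all spacetimes. A short and complete proof is given, under the original hypotheses. One explicit formula deforms any framed spacetime with Cauchy surface $\RR^3$ into Minkowski space with its standard coframe. It follows that graded commutativity for two regions depends only on how many $\RR^3$ components each has.
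\end{abstract}
\maketitle

\section{Introduction}

\begin{quotation}
\emph{It appears to be one of the few places in physics where there is a rule which can be stated very simply, but for which no one has found a simple and easy explanation.}\\ R.\,P.~Feynman, in \cite[\S4-1]{Feynman}.
\end{quotation}

The rule in question ties Bose statistics to integer spin and Fermi statistics to half-integer spin. In Minkowski space it was derived for free fields by Fierz~\cite{Fierz} and Pauli~\cite{Pauli}, and from general axioms by Burgoyne~\cite{Burgoyne} and by L\"uders and Zumino~\cite{LZ}. These derivations need Poincar\'e symmetry. Verch~\cite{Verch} reached curved spacetimes, for theories generated by a single field, by deforming the geometry until the flat result could be applied. His work was one of the sources of locally covariant QFT \cite{BFV,FVreview}.

Fewster~\cite{Fewster} removed all reference to fields. In his formulation spacetimes carry a global coframe, a $2\pi$ rotation of the coframe induces a gauge transformation, and statistics means graded commutativity of local algebras. His main theorem \cite[Thm.~5.2]{Fewster} carries the grading from Minkowski space to every framed spacetime.

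The proof sketched in \cite{Fewster} has three layers. The first is the deformation theorem of Fulling, Narcowich and Wald~\cite{FNW}, in the form given by Fewster and Verch \cite[Prop.~2.4]{FV}, which interpolates between two globally hyperbolic metrics with oriented-diffeomorphic Cauchy surfaces. The second is a rigidity theorem for properties of pairs of regions that are stable under Cauchy development, embedding and restriction. The third is an extension of both results to framed spacetimes, where the coframes at the two ends must be matched as well as the metrics. This last step was deferred to a longer paper, which to our knowledge has not appeared. The theorem is reviewed in \cite{FewsterMG}, and deformations of the coframe at fixed metric are studied in \cite{FewsterCM}.

This note gives a direct proof that uses none of these three results. The idea is to deform the coframe itself and let the metric follow. On $\RR^4$ a coframe is a field of invertible matrices $E(p)$. Sliding the argument $p$ to the origin keeps the matrix invertible and ends at a constant coframe, and every constant coframe is the standard Minkowski one in suitable linear coordinates. Thus there is no second metric to interpolate with, and no frames or orientations to match afterwards. One scalar factor in front of $dt$ ensures global hyperbolicity.

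Several ingredients are borrowed. The chain of four Cauchy morphisms, and the device of narrowing the light cones and checking global hyperbolicity on two overlapping time intervals, come from \cite{FNW,FV}; see also M\"uller~\cite{Mueller}. The radial contraction is the familiar one from topology. The way in which graded commutativity is passed along a morphism is Fewster's, and has its origin in \cite{Verch}. Our contribution is the formula \eqref{eq:deform} and the shorter route that it allows. Section~\ref{sec:setting} fixes the setting, and Sections~\ref{sec:contraction} and~\ref{sec:main} contain the proof.

\section{Locally covariant QFT on framed spacetimes}\label{sec:setting}

The definitions are those of \cite{Fewster}. Let $\Mc$ be a smooth $4$-manifold with finitely many components. A global coframe $e=(e^\mu)_{\mu=0}^3$ on $\Mc$ determines a metric $g=\eta_{\mu\nu}e^\mu e^\nu$, where $\eta={\rm diag}(1,-1,-1,-1)$, together with an orientation $e^0\wedge\dots\wedge e^3$ and a time-orientation $e^0$. If the result is globally hyperbolic, $\Mb=(\Mc,e)$ is a \emph{framed spacetime}. Minkowski space is $\Mb_0=(\RR^4,(dX^\mu))$, with $X^\mu$ the standard coordinates.

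Framed spacetimes form a category $\FLoc$, whose morphisms $\psi:(\Mc,e)\to(\Mc',e')$ are the smooth embeddings with causally convex image and $\psi^*e'=e$. Such maps automatically preserve the metric and both orientations. A morphism is \emph{Cauchy} if its image contains a Cauchy surface of the target, that is, a set met exactly once by each inextendible timelike curve. By a \emph{region} of $\Mb$ we mean a nonempty, open, causally convex subset $O$ with finitely many components. It defines a framed spacetime $\Mb|_O$ and an inclusion morphism $\iota_O:\Mb|_O\to\Mb$. Two regions are \emph{spacelike separated} if no causal curve meets both, and their union is then a region.

A \emph{theory} is a functor $\Af:\FLoc\to\Alg$, where $\Alg$ consists of unital $*$-algebras and \emph{injective} unital $*$-homomorphisms. As in \cite{Fewster}, theories are assumed to have the \emph{timeslice property}: $\Af(\psi)$ is an isomorphism whenever $\psi$ is Cauchy. The algebra of a region is
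\begin{equation}
\Af^\kin(\Mb;O)=\Af(\iota_O)\bigl(\Af(\Mb|_O)\bigr)\subset\Af(\Mb).
\end{equation}
A \emph{global gauge transformation} $\gamma\in\Aut(\Af)$ is a family of automorphisms $\gamma_\Mb$ of the algebras $\Af(\Mb)$ such that
\begin{equation}\label{eq:natural}
\gamma_{\Mb'}\circ\Af(\psi)=\Af(\psi)\circ\gamma_\Mb\qquad\text{for all }\psi:\Mb\to\Mb'.
\end{equation}

We quote three standard geometric facts, on which the argument of \cite{Fewster} also rests.
\begin{description}
\item[G1] A spacetime with a Cauchy surface is globally hyperbolic, and all its Cauchy surfaces are homeomorphic \cite[Ch.~14]{ONeill}.
\item[G2] A connected globally hyperbolic spacetime is isometric to $\RR\times\Sigma$ with a smooth metric $\beta\,dt^2-h_t$, where $\beta>0$, each $h_t$ is a Riemannian metric on $\Sigma$, and each level set of $t$ is a Cauchy surface \cite[Thm.~1.1]{BS}.
\item[G3] A smooth manifold homeomorphic to $\RR^3$ is diffeomorphic to $\RR^3$ \cite{Moise,Munkres}.
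\end{description}

\section{A contraction argument}\label{sec:contraction}

\begin{lem}\label{lem:flatten}
If $\Mb\in\FLoc$ has Cauchy surfaces homeomorphic to $\RR^3$, there is a chain of Cauchy morphisms in $\FLoc$
\begin{equation}\label{eq:chain}
\Mb\longleftarrow\Pb\longrightarrow\Ib\longleftarrow\Fb\longrightarrow\Mb_0 .
\end{equation}
\end{lem}

\begin{proof}
By G1--G3 we may take $\Mb=(\RR^4,e)$, with points $p=(t,x)$, so that the level sets of $t$ are Cauchy surfaces and
\[
e^\mu=E^\mu_0\,dt+E^\mu_j\,dx^j,\qquad g=\beta\,dt^2-h_{jk}\,dx^jdx^k .
\]
Put $c=(\beta\tr h^{-1})^{1/2}$. This function is smooth and positive. Since $\tr h^{-1}$ bounds the eigenvalues of $h^{-1}$, we have $\beta|v|^2\le c^2h(v,v)$ for all $v\in\RR^3$.

Fix a smooth $\theta:\RR\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and define
\begin{equation}\label{eq:deform}
\begin{gathered}
\tilde e^\mu|_p=\lambda\,E^\mu_0(q)\,dt+E^\mu_j(q)\,dx^j,\\
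\text{where}\quad q=\theta(3-t)\,p,\qquad \lambda=\frac{1}{1+\theta(t)\,c(q)} .
\end{gathered}
\end{equation}
The coefficient matrix has determinant $\lambda\det E(q)\ne0$, so $\tilde e$ is a smooth coframe on $\RR^4$. Its metric is
\[
\tilde g=\lambda^2\beta(q)\,dt^2-h_{jk}(q)\,dx^jdx^k ,
\]
so $t$ is strictly monotone along causal curves of $\tilde g$, as it is along those of $g$. Four properties can be read off (see Fig.~\ref{fig:zones}).
\begin{enumerate}
\item[(a)] For $t\le0$ we have $q=p$ and $\lambda=1$, so $\tilde e=e$.
\item[(b)] For $t\le2$ we have $q=p$ and $\lambda\le1$, so $\tilde g$-timelike vectors are $g$-timelike.
\item[(c)] For $t\ge1$, a $\tilde g$-timelike vector $(1,v)$ has $|v|\le\lambda c(q)<1$.
\item[(d)] For $t\ge3$ we have $q=0$ and $\lambda=1/(1+c(0))$, so the coefficient matrix of $\tilde e$ is a constant invertible matrix $L$.
\end{enumerate}

Parametrize an inextendible $\tilde g$-timelike curve as $t\mapsto(t,x(t))$ on an open interval, and suppose that this interval has a finite end $T$. If $T>1$, then (c) shows that $x(t)$ converges as $t\to T$, contrary to inextendibility. If $T\le1$, then by (b) the part of the curve with $t$ near $T$ is $g$-timelike, and it has no endpoint as $t\to T$. Continuing this part at its other end gives an inextendible $g$-timelike curve that misses the Cauchy surface $t=T$ of $\Mb$, which is impossible. Hence the interval is $\RR$. Every level set of $t$ is therefore a Cauchy surface for $\tilde g$, and $\Ib=(\RR^4,\tilde e)$ belongs to $\FLoc$ by G1.

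Let $\Pb$ and $\Fb$ be the restrictions of $\Ib$ to $\{t<0\}$ and $\{t>3\}$. These sets are causally convex and contain Cauchy surfaces, so their inclusions in $\Ib$ are Cauchy morphisms. By (a), the same holds for the inclusion of $\Pb$ in $\Mb$. By (d), the linear map $p\mapsto Lp$ pulls $dX^\mu$ back to $\tilde e^\mu$ on $\Fb$. It sends the level sets of $t$ to parallel spacelike hyperplanes, which are Cauchy surfaces of $\Mb_0$, and it sends $\Fb$ onto an open half-space bounded by one of them. It is therefore a Cauchy morphism $\Fb\to\Mb_0$.
\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.65]
\fill[gray!35] (0,-1) rectangle (5,0);
\fill[gray!35] (0,3) rectangle (5,4);
\draw (0,-1)--(0,4);
\draw (5,-1)--(5,4);
\foreach \y in {0,1,2,3} {\draw[dashed] (0,\y)--(5,\y); \node[left] at (0,\y) {$t=\y$};}
\node at (2.5,-0.5) {$\Pb$: \ $\tilde e=e$};
\node at (2.5,3.5) {$\Fb$: \ $\tilde e$ constant};
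\draw[|->,thick] (5.4,2)--(5.4,-1);
\draw[|->,thick] (5.9,1)--(5.9,4);
\node[right] at (6,0) {light cones inside those of $g$};
\node[right] at (6,3) {coordinate speeds below $1$};
\end{tikzpicture}
\end{center}
\caption{The interpolating spacetime $\Ib$.}\label{fig:zones}
\end{figure}

\section{Spin and statistics}\label{sec:main}

Fix a theory $\Af$ and $\gamma\in\Aut(\Af)$ with $\gamma^2=\id$.

\begin{definition}
Let $O_1,O_2$ be spacelike separated regions of $\Mb$. The triple $(\Mb;O_1,O_2)$ is \emph{graded commutative} if
\begin{equation}\label{eq:graded}
A_1A_2=(-1)^{\sigma_1\sigma_2}A_2A_1
\end{equation}
whenever $\sigma_i\in\{0,1\}$, $A_i\in\Af^\kin(\Mb;O_i)$ and $\gamma_\Mb A_i=(-1)^{\sigma_i}A_i$ for $i=1,2$. The triple is \emph{admissible} if each component of $O_1$ and of $O_2$ has Cauchy surfaces homeomorphic to $\RR^3$. We say that $\gamma$ \emph{grades statistics} in $\Mb$ if all admissible triples $(\Mb;O_1,O_2)$ are graded commutative.
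\end{definition}

This is the notion of \cite[Def.~5.1]{Fewster}. The regions need not be connected or relatively compact, and their closures may touch.

Spin enters through a particular choice of $\gamma$. Rotating the coframe through $2\pi$ between two Cauchy surfaces of $\Mb$, and applying the timeslice property, yields an automorphism of $\Af(\Mb)$. Under the assumptions of \cite[\S4]{Fewster}, which include the naturality of this construction, these automorphisms form an involutory gauge transformation $\zeta(-1)$. The \emph{standard spin-statistics connection in Minkowski space} is the statement that $\zeta(-1)$ grades statistics in $\Mb_0$. No further property of $\zeta(-1)$ is needed below.

\begin{thm}[{\cite[Thm.~5.2]{Fewster}}]\label{thm:main}
Suppose that $\gamma$ grades statistics in $\Mb_0$. Then $\gamma$ grades statistics in each $\Mb\in\FLoc$. In particular, the standard spin-statistics connection in Minkowski space implies that $\zeta(-1)$ grades statistics in all framed spacetimes.
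\end{thm}

\begin{proof}
Call two triples $(\Mb;O_1,O_2)$ and $(\Mb';O_1',O_2')$ \emph{linked} if some morphism $\psi:\Mb\to\Mb'$ restricts to Cauchy morphisms $\psi_i:\Mb|_{O_i}\to\Mb'|_{O_i'}$ for $i=1,2$. In that case
\[
\Af(\psi)\circ\Af(\iota_{O_i})=\Af(\iota_{O_i'})\circ\Af(\psi_i),
\]
and $\Af(\psi_i)$ is surjective by the timeslice property. So $\Af(\psi)$ maps $\Af^\kin(\Mb;O_i)$ onto $\Af^\kin(\Mb';O_i')$. As $\Af(\psi)$ is an injective homomorphism obeying \eqref{eq:natural}, each of the equations $\gamma A_i=(-1)^{\sigma_i}A_i$ and \eqref{eq:graded} holds for $A_1,A_2$ if and only if it holds for their images. Thus, if one of two linked triples is graded commutative, so is the other.

Now let $(\Mb;O_1,O_2)$ be admissible, and let $k_i$ be the number of components of $O_i$. Inclusion links $(\Mb|_{O_1\cup O_2};O_1,O_2)$ to this triple. Apply Lemma~\ref{lem:flatten} to each component of $O_1\cup O_2$, and take the disjoint union of the chains \eqref{eq:chain}. The resulting chain joins $\Mb|_{O_1\cup O_2}$ to the disjoint union $\Wb$ of $k_1+k_2$ copies of $\Mb_0$. In each of its five spacetimes, take as the $i$th region the union of the components that come from $O_i$. Consecutive triples are linked, because a disjoint union of Cauchy morphisms is Cauchy. The last triple is $(\Wb;W_1,W_2)$, where $W_1$ consists of the first $k_1$ copies of $\Mb_0$ and $W_2$ of the other $k_2$.

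It follows that \emph{graded commutativity of an admissible triple depends only on $(k_1,k_2)$}. Every pair $(k_1,k_2)$ occurs in $\Mb_0$: divide $k_1+k_2$ mutually spacelike separated double cones into groups of $k_1$ and $k_2$. These triples are graded commutative by hypothesis, and hence so are all admissible triples. The final assertion is the case $\gamma=\zeta(-1)$.
\end{proof}

\section{Summary and outlook}

Theorem~\ref{thm:main} has been obtained from one explicit deformation, together with injectivity and the timeslice property. The deformation keeps the whole Cauchy surface of each region, so no additivity assumption is needed. Neither Cauchy developments nor the topology of the Lorentz group play any part. The proof applies unchanged in any dimension $n\ge2$, provided admissible components are required to have smooth spacelike Cauchy surfaces diffeomorphic to $\RR^{n-1}$.

The economy comes from using the $\RR^3$ hypothesis of the theorem at the outset. Lemma~\ref{lem:flatten} says nothing about other Cauchy surfaces, for which the general deformation theorem of \cite{FNW,FV} remains the appropriate tool. As in \cite{Verch,Fewster}, the connection in Minkowski space is an input, and the problem raised in \cite{Fewster} of deriving it directly in curved spacetime is not addressed here.

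\end{document}
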